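\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SLE}{\mathsf{SLE}}

\title{Pairing probabilities from the roughness of the driving function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify Karrila's computation of the pairing probabilities of critical Ising
interfaces, multiple harmonic explorers and level lines of the Gaussian free field.
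Its central step is that the law of a local multiple $\SLE(\kappa)$, in one fixed
geometry, determines the partition function. We prove this for all $\kappa>0$ from
a single sample path, replacing H\"ormander's theorem by the implicit function
theorem and partial fractions. We also remove one of the three external inputs of
the computation.
\end{abstract}

\section{Introduction}

Scaling limits of interfaces in critical planar models are described by
Schramm--Loewner evolutions (SLE); see~\cite{Law} for background. A curve in the
upper half-plane $\bbH$ is encoded by a continuous real driving function $W$ through
\begin{equation}\label{eq:Loewner}
\partial_t g_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z .
\end{equation}
The hull $K_t$ consists of the points whose solution has ceased to exist by time $t$.
If the boundary conditions of a model alternate at $2N$ points, there are $N$
interfaces, and they join these points according to a random planar \emph{pairing}.
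This note is about the law of that pairing.

Near their starting points, such interfaces are \emph{local multiple
SLEs}~\cite{BBK,Dub,KP}. Let $\kappa>0$, $h=\frac{6-\kappa}{2\kappa}$ and
$\X=\{\bx\in\bbR^{2N}:x_1<\dots<x_{2N}\}$. A \emph{partition function} is a positive
$C^2$ function $\Z$ on $\X$ such that\footnote{M\"obius covariance is usually required
as well. We never use it, and since it is preserved by linear combinations, everything
below holds with or without this requirement.}
\begin{equation}\label{eq:PDE}
\bigg[\frac{\kappa}{2}\partial_k^2+\sum_{i\ne k}\Big(\frac{2}{x_i-x_k}\partial_i
-\frac{2h}{(x_i-x_k)^2}\Big)\bigg]\Z=0,\qquad 1\le k\le 2N .
\end{equation}
By a \emph{geometry} we mean launching points $\bV_0=(V_0^1,\dots,V_0^{2N})\in\X$, an
index $j$, and a localization neighbourhood $U$ of $V_0^j$. The latter is a compact
hull that is a neighbourhood of $V_0^j$ in $\overline{\bbH}$ and contains no other
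launching point. For a driving function with $W_0=V_0^j$, put
\[
V^j_t=W_t,\qquad V^i_t=g_t(V_0^i)\quad(i\neq j),\qquad \bV_t=(V_t^1,\dots,V_t^{2N}),
\]
and let $\tau$ be the exit time of $K_t$ from $U$. Then $0<\tau<\infty$, and
$\bV_t\in\X$ for $t\le\tau$. The local multiple SLE with partition function $\Z$ is
driven by
\begin{equation}\label{eq:SDE}
\dd W_t=\sqrt{\kappa}\,\dd\beta_t+\kappa\,(\partial_j\log\Z)(\bV_t)\,\dd t ,
\end{equation}
where $\beta$ is a standard Brownian motion. We write $\sfP_\Z$ for the law of the
solution stopped at $\tau$.

Karrila~\cite{Kar} observed that pairing probabilities can be read off from linear
relations between these laws: the law of an interface is the mixture of its laws
conditional on the pairings, and the weights are the probabilities sought. What is
needed is to transfer this relation to the partition functions.

\begin{lemma}[Linear relations between multiple SLEs]\label{lem:main}
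Fix $\kappa>0$ and a geometry. For any partition functions $\Z_1,\dots,\Z_m$ and real
numbers $a_1,\dots,a_m$,
\[
\sum_{\ell}a_\ell\,\sfP_{\Z_\ell}=0
\qquad\Longleftrightarrow\qquad
\sum_{\ell}a_\ell\,\frac{\Z_\ell(\bx)}{\Z_\ell(\bV_0)}=0\quad\text{for all }\bx\in\X .
\]
In particular, a convex combination $\sum_\ell p_\ell\sfP_{\Z_\ell}$ is a local
multiple SLE law, and it equals $\sfP_\Z$ if and only if $\Z$ is a positive multiple
of $\sum_\ell p_\ell\Z_\ell/\Z_\ell(\bV_0)$.
\end{lemma}

The last sentence is~\cite[Lemma~1.1]{Kar}, and our contribution is the proof. The
difficult implication is the one from left to right. In~\cite{Kar} it is obtained by
showing that $\bV_t$ has a density. This takes an auxiliary SDE with cut-off
coefficients, a computation of iterated Lie brackets, and the Malliavin calculus
version of H\"ormander's theorem. We need no information on the distribution of
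$\bV_t$. Along a single sample path, $W$ is nowhere differentiable while the other
marked points move differentiably, and a few lines of calculus show that this excludes
every analytic relation between them (Lemma~\ref{lem:path}). The only PDE theory we
use is the classical analyticity of solutions of elliptic equations.\footnote{The
proof in~\cite{Kar} also needs an input of this kind, namely that a non-constant ratio
of partition functions has level sets of Lebesgue measure zero. It appeals to the
strong maximum principle at that point; analyticity gives a full justification.}

In Section~\ref{sec:pairing} we deduce the three pairing theorems of~\cite{Kar}. As
there, the convergence of the models to SLE is taken from the literature. The
computation in~\cite{Kar} also takes as an input the expansion of the model's
partition function in the pure partition functions, which is proved in~\cite{PW} by
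means of the uniqueness theorem of Flores and Kleban~\cite{FK}. Here that expansion is
a by-product.

The formulas for the free field and the Ising model are originally due to Peltola and
Wu~\cite{PW,PW2}, who analysed martingales up to the terminal time of a curve. The
formula for the harmonic explorer and the mixture strategy are from~\cite{Kar}. Later
work quotes or adapts the lemmas of~\cite{Kar} (see~\cite[Appendix~D.1]{KLPR}
and~\cite{KV}) and extends the free field formula to more general boundary
data~\cite{KPS}. We know of no earlier proof of Lemma~\ref{lem:main} without a
H\"ormander type theorem. Several of our ingredients have precedents. The Girsanov
argument and the implication from right to left are
standard~\cite[Theorem~A.4(c)]{KP}. Separating a rough motion from a differentiable
one is the idea behind Norris's lemma and its pathwise versions~\cite{HP,FS}. Our
partial fractions express the same non-degeneracy as the Vandermonde determinants
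in~\cite[Proposition~2.6]{PW} and~\cite{Kar}. Extracting coefficients by merging
neighbouring points comes from~\cite{FK,KP}.

\section{Computing the pairing probabilities}\label{sec:pairing}

We give the argument for the Ising model and then check that it applies to the other
two models. The models are defined in Appendix~\ref{app}. Throughout this section we
take $j=1$ and fix a localization neighbourhood.

\subsection{Ising interfaces}

\paragraph{Setting}
Let $(\Omega^\delta;p_1^\delta,\dots,p_{2N}^\delta)$ be simply connected lattice
domains of mesh $\delta$ with marked boundary points. We say that they \emph{converge
in the Carath\'eodory sense} if there are conformal maps
$\varphi^\delta:\bbH\to\Omega^\delta$ converging locally uniformly to a conformal map
onto a bounded domain, with $(\varphi^\delta)^{-1}(p_i^\delta)\to V_0^i$ for some
$\bV_0\in\X$. Let $\bbP^\delta$ be the law of the $N$ interfaces, mapped to $\bbH$ by
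$(\varphi^\delta)^{-1}$. Weak convergence refers to the usual metric on unparametrized
curves.

\paragraph{Pure partition functions}
Let $\kappa\le4$. By~\cite[Theorem~1.1 and Equation~(3.7)]{PW}, each planar pairing
$\alpha$ has a \emph{pure partition function} $\Z_\alpha$. These satisfy
$\Z_\emptyset=1$ and, for $1\le k<2N$ and $\xi\in(x_{k-1},x_{k+2})$,
\begin{equation}\label{eq:ASY}
\lim_{x_k,x_{k+1}\to\xi}(x_{k+1}-x_k)^{2h}\,\Z_\alpha(\bx)=
\begin{cases}
\Z_{\hat\alpha}(\hat\bx)&\text{if }\{k,k+1\}\in\alpha,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The hats denote the removal of the points $k$ and $k+1$. A \emph{global multiple
$\SLE(\kappa)$} with pairing $\alpha$ is a random family of disjoint simple curves
realizing $\alpha$, each of which is, given the others, a chordal $\SLE(\kappa)$ in
the domain left for it. Its law is unique~\cite[Theorem~1.2]{BPW}, and its stopped
driving function has the law $\sfP_{\Z_\alpha}$~\cite[Theorem~1.3]{PW}.

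\paragraph{Inputs from the literature}
We use two facts about the model.
\begin{itemize}
\item[(i)] Every sequence $\delta\to0$ has a subsequence along which $\bbP^\delta$
converges weakly. Under any such limit, the stopped driving function has the law
$\sfP_\Z$, for an explicit partition function $\Z=\Z^{(N)}$.
\item[(ii)] If the probability of a pairing $\alpha$ stays bounded away from zero along
a sequence $\delta\to0$, then under any subsequential limit of
$\bbP^\delta[\,\cdot\mid\text{pairing }\alpha]$ the stopped driving function has the
law $\sfP_{\Z_\alpha}$.
\end{itemize}
For the Ising model, $\kappa=3$ and $2h=1$. Precompactness follows
from~\cite[Theorem~1.5]{KS} and~\cite[Corollary~1.7]{CDH}; see
also~\cite[Theorem~4.1]{Kar19}. The limit in~(i) is identified
in~\cite[Theorem~1.1]{Izy} (see~\cite{Izy15} for removing the regularity assumption at
the marked points). The partition function is
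\begin{equation}\label{eq:Ising}
\Z^{(N)}(\bx)=\mathrm{Pf}\Big(\frac{1}{x_b-x_a}\Big)_{a,b=1}^{2N}
=\sum_{\varpi}(-1)^{\mathrm{cr}(\varpi)}\prod_{\{a<b\}\in\varpi}\frac1{x_b-x_a},
\end{equation}
see also~\cite[Section~4]{KP}. Here the matrix has zero diagonal, $\varpi$ runs over
all pair partitions of $\{1,\dots,2N\}$, and $\mathrm{cr}$ counts crossings. Input~(ii)
holds because the conditional limits are global multiple
SLEs~\cite[Proposition~1.3]{BPW}; see also~\cite{Kar19}.

We also note that, with $\Z^{(0)}=1$,
\begin{equation}\label{eq:ASYZ}
\lim_{x_k,x_{k+1}\to\xi}(x_{k+1}-x_k)^{2h}\,\Z^{(N)}(\bx)=\Z^{(N-1)}(\hat\bx),
\qquad 1\le k<2N .
\end{equation}
Indeed, the terms of~\eqref{eq:Ising} with $\{k,k+1\}\notin\varpi$ stay bounded, and
the pair $\{k,k+1\}$ crosses no other pair.

\begin{theorem}[Ising model]\label{thm:Ising}
Consider the critical Ising model with alternating boundary conditions on square
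lattice domains that converge in the Carath\'eodory sense. For every planar pairing
$\alpha$,
\[
\bbP^\delta[\,\mathrm{pairing}\ \alpha\,]\longrightarrow
\frac{\Z_\alpha(\bV_0)}{\Z^{(N)}(\bV_0)}\qquad\text{as }\delta\to0,
\]
where $\kappa=3$ and $\Z^{(N)}$ is given by~\eqref{eq:Ising}.
\end{theorem}

\begin{proof}
It suffices to identify the limit along a sequence for which every pairing probability
converges, say to $p_\alpha$, and $\bbP^\delta$ converges weakly, say to $\bbP$. If
$p_\alpha>0$, the laws conditional on $\alpha$ are eventually bounded by
$(2/p_\alpha)\bbP^\delta$. They are therefore tight, and we may assume that they
converge to some $\bbP_\alpha$. The law of total probability gives
$\bbP=\sum_{\alpha:\,p_\alpha>0}p_\alpha\bbP_\alpha$, so by (i) and (ii),
\begin{equation}\label{eq:mix}
\sfP_{\Z^{(N)}}=\sum_\alpha p_\alpha\,\sfP_{\Z_\alpha}.
\end{equation}
Lemma~\ref{lem:main} turns this into an identity on all of $\X$:
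\[
\Z^{(N)}=\sum_\alpha c_\alpha\Z_\alpha,\qquad\text{where}\quad
c_\alpha=p_\alpha\,\frac{\Z^{(N)}(\bV_0)}{\Z_\alpha(\bV_0)} .
\]

It remains to see that in any identity $\Z^{(N)}=\sum_\alpha c_\alpha\Z_\alpha$ all
coefficients equal one. This is clear for $N=0$. For $N\ge1$, the
limits~\eqref{eq:ASY} and~\eqref{eq:ASYZ} give
$\Z^{(N-1)}=\sum_{\alpha\ni\{k,k+1\}}c_\alpha\Z_{\hat\alpha}$, where $\hat\alpha$ runs
once through the planar pairings of $2N-2$ points. By induction, $c_\alpha=1$ whenever
$\alpha$ contains a pair $\{k,k+1\}$. Every planar pairing contains such a pair.
\end{proof}

\subsection{Harmonic explorers}

For the remaining two models, $\kappa=4$ and $2h=1/2$, and the partition function is
(see~\cite[Section~4]{KP})
\begin{equation}\label{eq:GFF}
\Z^{(N)}(\bx)=\prod_{1\le a<b\le2N}(x_b-x_a)^{(-1)^{b-a}/2}.
\end{equation}
It also satisfies~\eqref{eq:ASYZ}. The pair $\{k,k+1\}$ contributes the factor
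$(x_{k+1}-x_k)^{-1/2}$. For any other index $i$, the factors containing $|x_i-x_k|$ and
$|x_i-x_{k+1}|$ have opposite exponents and cancel in the limit. Finally, removing two
consecutive indices does not change the parities of the others.

\begin{theorem}[Harmonic explorer]\label{thm:HE}
Consider the multiple harmonic explorer on honeycomb lattice domains that converge in
the Carath\'eodory sense. For every planar pairing $\alpha$,
\[
\bbP^\delta[\,\mathrm{pairing}\ \alpha\,]\longrightarrow
\frac{\Z_\alpha(\bV_0)}{\Z^{(N)}(\bV_0)}\qquad\text{as }\delta\to0,
\]
where $\kappa=4$ and $\Z^{(N)}$ is given by~\eqref{eq:GFF}.
\end{theorem}

\begin{proof}
Input (i), with the function~\eqref{eq:GFF}, is~\cite[Theorem~6.10]{Kar19}. Input (ii)
follows from~\cite[Theorem~5.10]{Kar19}, by which the conditional limits are global
multiple SLEs. The proof of Theorem~\ref{thm:Ising} used nothing about the model
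beyond (i), (ii) and~\eqref{eq:ASYZ}.
\end{proof}

\subsection{Free field level lines}

Let $\bbP$ be the law of the level lines of the Gaussian free field (GFF) in $\bbH$
with boundary values $\pm\lambda$ that change sign at $V_0^1,\dots,V_0^{2N}$.

\begin{theorem}[GFF level lines]\label{thm:GFF}
For every planar pairing $\alpha$,
\[
\bbP[\,\mathrm{pairing}\ \alpha\,]=\frac{\Z_\alpha(\bV_0)}{\Z^{(N)}(\bV_0)},
\]
where $\kappa=4$ and $\Z^{(N)}$ is given by~\eqref{eq:GFF}.
\end{theorem}

\begin{proof}
We use the standard properties (a)--(c) of level lines stated in Appendix~\ref{app}.
By (a), the pairing is well defined; let $p_\alpha$ be its probabilities. Since
\[
4\,\partial_1\log\Z^{(N)}(\bx)=\sum_{i\ge2}\frac{2(-1)^{i-1}}{x_1-x_i},
\]
property (b) says that the stopped driving function has the law $\sfP_{\Z^{(N)}}$. Any
$N-1$ of the curves determine the pairing, so (c) remains true after conditioning on a
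pairing $\alpha$ with $p_\alpha>0$. As noted in~\cite{PW,Kar}, the conditional law is
thus the global multiple $\SLE(4)$, whose stopped driving function has the law
$\sfP_{\Z_\alpha}$. This proves~\eqref{eq:mix}, and we conclude as in
Theorem~\ref{thm:Ising}.
\end{proof}

\begin{remark}
Along the way we have recovered the identities $\Z^{(N)}=\sum_\alpha\Z_\alpha$
of~\cite[Lemmas~4.13 and~4.14]{PW}.
\end{remark}

\section{The two SLE lemmas}

Lemma~\ref{lem:main} rests on the following deterministic statement.

\begin{lemma}[A rough Loewner flow satisfies no analytic equation]\label{lem:path}
Fix a geometry and a continuous driving function $W$ that is nowhere differentiable on
$(0,\tau)$. If $f$ is real analytic on $\X$ and $f(\bV_t)=0$ for all $t\le\tau$, then
$f\equiv0$.
\end{lemma}

We first deduce Lemma~\ref{lem:main} from it.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\sfQ$ be the law of $W_t=V_0^j+\sqrt\kappa\,\beta_t$ stopped at $\tau$, let
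$(\mathcal F_t)$ be the filtration of the driving function, and put
\[
G_t=\exp\bigg(-\sum_{i\ne j}\int_0^t\frac{2h\,\dd s}{(V_s^i-W_s)^2}\bigg)>0 .
\]
For a partition function $\Z$, let $M_t=G_t\,\Z(\bV_t)/\Z(\bV_0)$. Under $\sfQ$,
It\^o's formula and~\eqref{eq:PDE} with $k=j$ give
$\dd M_t=\sqrt\kappa\,M_t\,(\partial_j\log\Z)(\bV_t)\,\dd\beta_t$. By Girsanov's
theorem, $\sfP_\Z$ has the $\sfQ$-density $M_\sigma$ on $\mathcal F_\sigma$ for every
stopping time $\sigma\le\tau$.\footnote{Exhaust $\X$ by compact sets, and let $\tau_n$
be the minimum of $n$ and the exit time of $\bV$ from the $n$th set. Up to
$\sigma\wedge\tau_n$, the process $M$ is bounded and the SDE for $\bV$ has Lipschitz
coefficients, so the density formula holds on $\{\sigma\le\tau_n\}$. Every path belongs
to this event for large $n$, and monotone convergence applies.}
This density is linear in $\Z/\Z(\bV_0)$. Hence the signed measure
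$\mu=\sum_\ell a_\ell\sfP_{\Z_\ell}$ satisfies
\begin{equation}\label{eq:density}
\frac{\dd\mu}{\dd\sfQ}\Big|_{\mathcal F_\sigma}=G_\sigma\,f(\bV_\sigma),
\qquad\text{where}\quad f=\sum_\ell a_\ell\,\frac{\Z_\ell}{\Z_\ell(\bV_0)} .
\end{equation}

If $f\equiv0$, then $\sigma=\tau$ gives $\mu=0$. Conversely, suppose that $\mu=0$.
Taking $\sigma=t\wedge\tau$ for rational $t$ and using continuity, we find that
$\sfQ$-almost surely $f(\bV_t)=0$ for all $t\le\tau$. Brownian motion is almost surely
nowhere differentiable, so some path has both properties. Moreover, the sum of the
equations~\eqref{eq:PDE} shows that $f$ solves an equation of the form
$\frac\kappa2\Delta f+\sum_i b_i\,\partial_if+cf=0$, with coefficients that are real
analytic on $\X$. Solutions of elliptic equations with real analytic coefficients are
real analytic~\cite[Theorem~7.5.1]{Hor}. Lemma~\ref{lem:path} now gives $f\equiv0$.

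For the last assertion, note that $\sum_\ell p_\ell\Z_\ell/\Z_\ell(\bV_0)$ is a
partition function with value one at $\bV_0$, and apply the equivalence to
$\sfP_\Z-\sum_\ell p_\ell\sfP_{\Z_\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Write the points of $\X$ as $(w,v)$, with $w=x_j$ and $v=(x_i)_{i\ne j}$. Then
$\bV_t=(W_t,v_t)$, and by~\eqref{eq:Loewner} the path $v_t$ is differentiable, with
$\dot v^i_t=2/(v^i_t-W_t)$. Choose an open interval $J$ and an open box $B$ with
$\bV_0\in J\times B\subset\X$, and choose $T\in(0,\tau)$ such that $\bV_t\in J\times B$
for $t\le T$. Below, $t$ ranges over $(0,T)$.

\medskip\noindent
\emph{Step 1. If $u$ is analytic on $J\times B$ and $u(W_t,v_t)=0$ for all $t$, then
$u(w,v_t)=0$ for all $w\in J$ and all $t$.}

Suppose that $\partial_wu(W_s,v_s)\neq0$ for some $s\in(0,T)$. By the implicit function
theorem, there is a smooth function $\psi$ such that $W_t=\psi(v_t)$ for $t$ near $s$.
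Then $W$ is differentiable at $s$, a contradiction. So $\partial_wu$ satisfies the same
hypothesis as $u$, and by induction so does every $\partial_w^nu$. The analytic function
$u(\cdot,v_t)$ thus has zero Taylor series at $W_t$, and it vanishes on $J$.

\medskip\noindent
\emph{Step 2. If $\phi$ is analytic on $B$ and $\phi(v_t)=0$ for all $t$, then
$\phi\equiv0$.}

Differentiating in $t$ shows that the function
\[
u(w,v)=\sum_{i\ne j}\frac{\partial_i\phi(v)}{v^i-w}
\]
vanishes at $(W_t,v_t)$ for all $t$. By Step~1, the rational function $u(\cdot,v_t)$
vanishes on $J$, hence identically. The points $v^i_t$ are distinct, so each residue
$-\partial_i\phi(v_t)$ is zero. Thus every $\partial_i\phi$ satisfies the same
hypothesis as $\phi$. By induction, $\phi$ has zero Taylor series at $v_t$, and it
vanishes on $B$.

\medskip
Step~1 applied to $f$ shows that, for each $w\in J$, the function $\phi=f(w,\cdot)$
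satisfies the hypothesis of Step~2. So $f$ vanishes on the open set $J\times B$, and
therefore on the connected set $\X$.
\end{proof}

\appendix
\section{Definitions of the models}\label{app}

\paragraph{Ising model}
The domain is bounded by a simple closed path of $\delta\mathbb Z^2$ through the marked
points. Its faces carry spins $\pm1$. Its boundary edges carry the fixed spin $+1$ on the
arcs $p_1p_2,\dots,p_{2N-1}p_{2N}$ and $-1$ elsewhere. A configuration has probability
proportional to $\exp(\beta_c\sum\sigma\sigma')$, where
$\beta_c=\frac12\log(1+\sqrt2)$ and the sum is over the spins of adjacent faces and of
faces adjacent to boundary edges. The interfaces start at the odd marked points and
follow edges separating opposite spins, turning left when there is a choice.

\paragraph{Multiple harmonic explorer}
In this model from~\cite{Kar19}, the domain consists of a simple loop of hexagons and
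the hexagons that it surrounds. The loop is divided by the marked points into $2N$ arcs,
coloured alternately black and white. Interfaces between the colours grow from the
marked points, one edge at a time and in cyclic order, until $N$ chords are complete.
When the hexagon ahead of a tip is uncoloured, it receives the colour of the first
coloured hexagon hit by a simple random walk started from it.

\paragraph{GFF level lines}
Take the centred Gaussian field on $\bbH$ whose covariance is the Dirichlet Green's
function of $-\Delta$. Add the bounded harmonic function whose boundary value is
$\lambda=\sqrt{\pi/8}$ to the left of $V_0^1$ and changes sign at every marked point.
The level lines of this field are defined by the local set coupling
of~\cite{SS,MS,WW}. We use the following properties from those papers; see
also~\cite[Section~5]{PW}.
\begin{itemize}
\item[(a)] The level lines are $N$ disjoint simple curves in $\bbH$ joining the marked
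points in pairs.
\item[(b)] The curve from $V_0^1$ is an $\SLE(4;-2,2,\dots,-2)$ with force points
$V_0^2,\dots,V_0^{2N}$. That is, up to time $\tau$,
\[
\dd W_t=2\,\dd\beta_t+\sum_{i\ge2}\frac{2(-1)^{i-1}}{W_t-V_t^i}\,\dd t .
\]
\item[(c)] Given any $N-1$ of the curves, the last one is a chordal $\SLE(4)$ between
the two remaining marked points, in the component of the complement adjacent to them.
\end{itemize}

\end{document}
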